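\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\par\noindent{\sl Proof:}\enspace}{\hfill$\Box$\medbreak}

\newcommand{\Ex}[1]{\mbox{\bf Ex}\left[#1\right]}
\renewcommand{\Pr}[1]{\mbox{\bf Pr}\left(#1\right)}
\newcommand{\Ind}[1]{\chi_{\{#1\}}}
\newcommand{\D}{{\cal D}}
\newcommand{\Wb}{\overline{W}}
\def\eps{\epsilon}

\begin{document}

\title{Exponential backoff is unstable at every constant arrival rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $n$ stations with queues share a channel, and that a
message which has collided $b$ times is transmitted with probability
$2^{-b}$. This is binary exponential backoff. H{\aa}stad, Leighton and
Rogoff showed that it is unstable for large $n$ when the total arrival
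rate $\lambda$ exceeds $1/2$. They left open whether it is stable at
some positive rate that does not depend on $n$.\\
We show that it is not, and that no other base in place of $2$ helps.
With equal arrival rates, the expected backlog tends to infinity as
soon as $\lambda\geq C\ln\ln\ln n/\ln\ln n$. If two stations are busier
than the rest, then even positive recurrence fails for large $n$, at
any fixed total rate. In the other direction, we prove stability for
$\lambda\leq c\ln\ln n/\ln n$, where the best earlier range was
$\lambda=O(n^{-3/4-\eps})$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider $n$ stations that share a channel. Time is divided into slots.
In each slot, station $i$ receives a new message with probability
$\lambda_i$ and adds it to its queue. If the message at the head of the
queue has been through $b$ collisions, the station transmits it with
probability $f(b)$. A message that is transmitted alone is delivered.
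If two or more are transmitted in the same slot, they collide and stay
where they are. We write $\lambda=\sum_i\lambda_i$ for the total arrival
rate and $Q_t$ for the {\em backlog}, the number of messages waiting at
time $t$.

The choice $f(b)=r^{-b}$, with a fixed base $r>1$, is called {\em
exponential backoff}. The case $r=2$ is the usual idealization of the
Ethernet protocol \cite{MB}. One may view the stations as bins, the
collisions as balls, and $f$ as a feedback function. The feedback
favors whoever is ahead, since a station that has just succeeded
transmits again at once, while its rivals wait longer and longer.

As in \cite{HLR}, we call the system {\em stable} if it is positive
recurrent and its stationary backlog has finite mean. Some authors ask
only for positive recurrence, and we shall treat both notions. Aldous
\cite{Aldous} proved that binary exponential backoff is unstable at
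every positive rate in a different model, in which each message has a
station of its own; see \cite{KM,GL} for more on that model. With
finitely many stations the picture changes. Goodman, Greenberg, Madras
and March \cite{GGMM} proved positive recurrence for
$\lambda\leq n^{-\Theta(\ln n)}$. To our knowledge, the following are the
best results obtained since.

\begin{theorem}[From \cite{AGM,HLR}]\label{thm:known}
In the first two items, $f(b)=2^{-b}$, all rates equal $\lambda/n$, and
$n$ is large.
\begin{enumerate}
\item If $\lambda=O(n^{-3/4-\eps})$ for some $\eps>0$, the system is
positive recurrent {\rm\cite{AGM}}.
\item If $\lambda>1/2$ is fixed, the system is not stable
{\rm\cite{HLR}}.
\item If $f(b)=(b+1)^{-p}$ with $p>1$, the system is stable for every
$n$ and all rates with $\lambda<1$ {\rm\cite{HLR}}.
\end{enumerate}
\end{theorem}

Polynomial backoff can therefore use the whole channel, but the first
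two items are far apart. This leaves two questions, of which the first
goes back to \cite{HLR}.
\begin{enumerate}
\item {\em Is exponential backoff stable at some positive rate that does
not depend on $n$}?
\item {\em If not, how much traffic can it carry}?
\end{enumerate}
The answer to the first question is no. In fact, every fixed moment of
the backlog becomes infinite at a rate that tends to $0$ with $n$.

\begin{theorem}\label{thm:moments}
For all $r>1$ and $\theta>0$ there exist $C$ and $n_0$ with the
following property. If $n\geq n_0$, all rates equal $\lambda/n$, and
\[
C\,\frac{\ln\ln\ln n}{\ln\ln n}\leq\lambda\leq 1,
\]
then $\Ex{Q_t^\theta}\to\infty$ as $t\to\infty$, and any stationary
distribution has $\Ex{Q^\theta}=\infty$. In particular, the system is
not stable.
\end{theorem}

Theorem \ref{thm:moments} allows a stationary distribution with a very
heavy tail. Two busier stations are enough to rule this out, so that no
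constant bound on the total rate guarantees even positive recurrence.

\begin{theorem}\label{thm:null}
Fix $r>1$ and $\alpha\in(0,1)$. Consider $n$ stations of rate $\alpha/n$
together with two stations of rate $\alpha$, so that $\lambda=3\alpha$.
For all large enough $n$, the system is not positive recurrent.
\end{theorem}

As for the second question, the traffic that can be carried decays at
most logarithmically, however it is divided among the stations.

\begin{theorem}\label{thm:stable}
For every $r>1$ there exists $c>0$ such that the system is stable for
all $n\geq3$ and all rates with $\lambda\leq c\ln\ln n/\ln n$.
\end{theorem}

We do not close the gap between Theorems \ref{thm:moments} and
\ref{thm:stable}, and we do not decide positive recurrence when the
rates are exactly equal and $\lambda$ is a small constant.

A word on methods. Our main tool is the one that Oliveira and Spencer
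\cite{OS} use for balls-in-bins processes with feedback. It is the {\em
exponential embedding}, due to Rubin (see \cite{Davis}), combined with
Laplace transform estimates. Each bin is given independent waiting times
of rates $f(j)$, and these decouple the bins. Here the waiting times are
geometric, and they describe what a message would do if it never got
through. The same device appears in \cite{KM,Aldous} as a channel that
is jammed from outside, and the observation that the load on such a
channel grows logarithmically is the mechanism of Aldous's theorem.
Potential functions built from queue lengths and from $2^b$ were used in
\cite{HLR,AGM}.

With finitely many stations a jam cannot last forever, so Aldous's
argument does not give instability. What we add is a way to use jams
that end. They ensure that few stations are empty when the channel is
idle. All the non-empty stations feel the same drift, and so, as with
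the two bins in \cite{OS}, the drift cancels when we compare two of
them. The fluctuations that remain push the stations apart.

Section \ref{sec:prelim} fixes notation. Section \ref{sec:embed}
describes the embedding and applies it to jams and to monopoly. Sections
\ref{sec:moments}, \ref{sec:null} and \ref{sec:stable} prove the three
new theorems, and Section \ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

{\em General notation.} The base $r>1$ is fixed, and $\gamma=1-1/r$. We
write $\chi_E$ for the indicator of an event $E$, and $\Ex{Y;E}$ for
$\Ex{Y\chi_E}$. Constants may always depend on $r$.\\

\noindent{\em The backoff process.} All rates lie in $(0,1)$. The state
$\omega_t$ at the start of slot $t=0,1,2,\dots$ lists, for each station
$i$, its queue length $q_i$ and its {\em level} $b_i$, with $b_i=0$ if
$q_i=0$. The {\em window} of station $i$ is $W_i=r^{b_i}$. During a
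slot, each non-empty station transmits with probability $1/W_i$,
independently. A lone transmitter {\em succeeds}: its queue loses a
message and its level returns to $0$. If there are several transmitters,
each goes up one level. Then the new messages arrive, independently of
everything else. (Observing the system just before the arrivals instead
would not affect any of our statements.)

The empty state can be reached from every state, and the chain can stay
there for a slot. We take the state space to be the set of states that
can be reached from the empty one. The chain is then irreducible and
aperiodic.

The following are functions of the state: the backlog $Q=\sum_iq_i$; the
probability $u$ that nobody transmits; the probability $s_i$ that $i$
succeeds; and
\[
s=\sum_is_i,\qquad G=\sum_{i\,:\,q_i>0}\frac1{W_i},\qquad
\sigma=(r-1)(1-u)-u.
\]
Notice that $-u\leq\sigma\leq r-1$. A subscript $t$, or an argument $t$,
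means evaluation at $\omega_t$.\\

\noindent{\em Drifts.} For a function $F$ of the state, $\Delta F$ is its
change over one slot, and $\D F$ is the expectation of $\Delta F$ given
the current state. We use two standard facts.
\begin{enumerate}
\item If the chain is stationary and $\Ex{|\Delta F|}<\infty$, then
$\Ex{\D F}=0$, whether or not $F$ is integrable. To see this, truncate
$F$ at $\pm k$ and use dominated convergence.
\item If $\rho$ is a stopping time of finite mean and the conditional
mean of $|\Delta F|$ is bounded, then
$\Ex{F_\rho-F_0}=\Ex{\sum_{t<\rho}\D F(\omega_t)}$. This is Dynkin's
formula.
\end{enumerate}

\noindent{\em Tail bounds.} A binomial variable with mean $\nu$ is less
than $\nu/2$ with probability at most $e^{-\nu/8}$. If each of the
indicators $I_1,\dots,I_k$ equals $1$ with probability at most $\eta$
given the past, then their sum has Laplace transform
$\Ex{e^{\sum I_j}}\leq e^{2\eta k}$, and hence
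\begin{equation}\label{eq:laplace}
\Pr{I_1+\dots+I_k\geq a}\leq e^{2\eta k-a}.
\end{equation}

\begin{lemma}\label{lem:slot}
The following hold conditionally on the current state.
\begin{enumerate}
\item The probability of at most one transmission is at most $2e^{-G/2}$.
\item $\D W_i=\sigma-(r-1)s_i$ if $q_i>0$, and $\Delta W_i=0$ if $q_i=0$.
\item $|\Delta W_i|\leq rW_i$, $\Ex{|\Delta W_i|}\leq r$, and
$\Ex{(\Delta W_i)^2}\leq(1+r^2(1-u))W_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\xi$ is the number of transmissions, then
\[
\Pr{\xi\leq1}\leq\Ex{2^{1-\xi}}
=2\prod_{i\,:\,q_i>0}\Bigl(1-\frac1{2W_i}\Bigr)\leq2e^{-G/2}.
\]
Now let $q_i>0$. The other stations are all silent with probability
$u+s_i$. So $\Delta W_i=1-W_i$ with probability $s_i=(u+s_i)/W_i$, and
$\Delta W_i=(r-1)W_i$ with probability $(1-u-s_i)/W_i$. Otherwise
$\Delta W_i=0$. Thus $\D W_i=-u+(r-1)(1-u-s_i)$, which is the second
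item. The third follows from the same description.
\end{proof}

\section{The exponential embedding}\label{sec:embed}

\subsection{Definition and key properties}

Fix an initial state. Let $a_i=b_i(0)$, and let $T_i$ be the first
$t\geq0$ with $q_i(t)>0$. Take independent variables $X(i,j)$, $j\geq0$,
independent also of the arrivals, where $X(i,j)$ is geometric on
$\{1,2,\dots\}$ with parameter $f(j)=r^{-j}$. The {\em free schedule} of
station $i$ is the sequence of slots
\[
S(i,k)=T_i-1+\sum_{j=a_i}^kX(i,j)\qquad(k\geq a_i).
\]
Its {\em free window} is $W_i^*(t)=r^k$ for $S(i,k-1)<t\leq S(i,k)$, with
the convention $S(i,a_i-1)=T_i-1$.

Let the first message of station $i$ be transmitted in the slots of the
free schedule until it is delivered, and give later messages fresh
independent copies of the waiting times. Since geometric variables have
no memory, this produces the backoff process. It has three useful
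properties.
\begin{enumerate}
\item The pairs $(T_i,W_i^*)$ are independent for different stations.
\item $W_i(t)=W_i^*(t)$ for $t\geq T_i$, as long as $i$ has not succeeded
before slot $t$.
\item In slot $t$ the free window is multiplied by $r$ with conditional
probability $1/W_i^*(t)$. Therefore
\begin{equation}\label{eq:freemean}
\Ex{W_i^*(T_i+a)\mid T_i}=r^{a_i}+(r-1)a\qquad(a\geq0).
\end{equation}
\end{enumerate}
We shall also need to know that a free window can be well above this
mean.

\begin{lemma}\label{lem:lucky}
For every $K\geq1$ there exist $p_K>0$ and $\ell_K$ such that
$\Pr{W_i^*(\ell)\geq K\ell}\geq p_K$ whenever $q_i(0)>0$ and
$\ell\geq\ell_K$. These constants depend only on $K$ and $r$.
\end{lemma}
\begin{proof}
Let $b$ be least with $r^b\geq K\ell$, so that $r^b\leq rK\ell$. It is
enough that $\sum_{j<b}X(i,j)\leq\ell$. Choose $k\geq1$ with
$r^{1-k}K/(r-1)\leq1/4$, and put $\ell_K=2k$. The terms with $j<b-k$ have
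total mean at most $\ell/4$, so their sum is at most $\ell/2$ with
probability at least $1/2$. Each of the at most $k$ remaining terms is
at most $\ell/2k$ with probability at least
$1-\exp(-r^{-b}\lfloor\ell/2k\rfloor)\geq1-\exp(-1/(4krK))$.
Multiply these bounds.
\end{proof}

\subsection{On the jamming event}\label{sub:jam}

Suppose that the system contains $n$ {\em light} stations of rate
$\alpha/n$, and possibly other stations as well. Let $Z$ be the number of
empty light stations, and put
\[
\Lambda=\ln\ln n,\qquad w=\left\lceil\exp\left((\ln n)^{2/3}\right)\right\rceil .
\]
The next lemma says that if many light stations are empty, then the
channel is about to jam, whatever the other stations do.

\begin{lemma}\label{lem:jam}
Fix $\delta\in(0,1)$, and let $n$ be large enough in terms of $r$ and
$\delta$. Suppose that
\begin{equation}\label{eq:alpha}
\frac{5000\,r}{\delta}\cdot\frac{\ln\Lambda}{\Lambda}\leq\alpha\leq1.
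\end{equation}
From any initial state with $Z\geq\delta n$, the probability that slot
$w$ carries at most one transmission is at most $\Lambda^{-2}$.
\end{lemma}
\begin{proof}
Choose disjoint sets $A$ and $B$ of initially empty light stations, each
of size at least $\delta n/3$. The set $A$ will start the jam and $B$
will keep it going. Put
\[
m=\left\lceil\sqrt{\ln n}\,\right\rceil,\qquad
\mu=\frac{\delta\alpha}{24},\qquad
\Gamma=\frac{\mu\Lambda}{32r},\qquad
\eta=2e^{-\Gamma/2}.
\]
By (\ref{eq:alpha}), $\mu\geq1/\Lambda$ and $\Gamma\geq6\ln\Lambda$. Hence
$\eta\leq2\Lambda^{-3}\leq\mu/16$.

\smallskip\noindent{\em Starting the jam.} Let
$A_t=\{i\in A:T_i\geq t\}$. Call slot $t\geq1$ {\em crowded} if at least
two stations of $A$ have $T_i=t$, or if $|A_t|<\delta n/4$. Given
$A_1,\dots,A_t$, with $|A_t|=k\geq\delta n/4$, slot $t$ is crowded with
probability at least
\[
\binom k2\left(\frac\alpha n\right)^2\left(1-\frac\alpha n\right)^n
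\geq\frac{(\delta\alpha)^2}{200}\geq\Lambda^{-2}.
\]
The slots $1,\dots,\lfloor w/2\rfloor$ contain $\lfloor w/2m\rfloor$
disjoint blocks of $m$ consecutive slots, and
$\lfloor w/2m\rfloor\Lambda^{-2m}\geq\ln n$. So, with probability at least
$1-1/n$, some block is entirely crowded. By Markov's inequality,
$\Pr{|A_w|<\delta n/4}\leq12w/(\delta n)$.

Outside these two unlikely events there is a $\tau\geq0$ with
$\tau+m\leq w/2$ such that, in each slot of $(\tau,\tau+m]$, two stations
of $A$ transmit their first messages. Nobody succeeds in these slots.
Condition on $(T_i)_{i\in A}$, and fix such a $\tau$. This affects
neither the waiting times nor the arrivals at $B$.

\smallskip\noindent{\em The supply of messages.} For $t\in(\tau+m,w]$, let
$J(t)$ be the set of integers $j$ with
$\sqrt{t-\tau}\leq2^j\leq(t-\tau)/2$. Then
$|J(t)|\geq\frac12\log_2m-2\geq\Lambda/4$. For $j\in J(t)$, define
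\[
B(t,j)=\left\{i\in B\;:\;t-2^{j+1}<T_i\leq t-2^j
\mbox{ and }W_i^*(t)\leq r2^{j+2}\right\}.
\]
For $i\in B$, the time $T_i$ takes each value in $\{1,\dots,w\}$ with
probability at least $\alpha/2n$. Given $T_i$ in the stated range, the
condition on $W_i^*(t)$ holds with probability at least $1/2$, by
(\ref{eq:freemean}) and Markov's inequality. By independence, $|B(t,j)|$
is binomial with mean at least $2\mu2^j$. Hence
\begin{equation}\label{eq:supply}
|B(t,j)|\geq\mu2^j
\end{equation}
except with probability $e^{-\mu2^j/4}$.

\smallskip\noindent{\em The loss of messages.} Let $I_v$ indicate that
$G_v\geq\Gamma$ and that some station succeeds in slot $v$. By Lemma
\ref{lem:slot}, this has probability at most $\eta$ given the past. By
(\ref{eq:laplace}) and $\eta\leq\mu/16$,
\begin{equation}\label{eq:loss}
\sum_{t-2^{j+1}<v<t}I_v\leq\frac{\mu2^j}2
\end{equation}
except with probability $e^{-\mu2^j/4}$.

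Since $\mu m^{1/6}\geq4$ for large $n$, the probability that
(\ref{eq:supply}) or (\ref{eq:loss}) fails for some pair $(t,j)$ is at
most
\[
\sum_{a>m}2a\,e^{-\mu\sqrt a/4}\leq\sum_{a>m}2a\,e^{-a^{1/3}}=o(1/m).
\]

\smallskip\noindent{\em Keeping the jam going.} Suppose that
(\ref{eq:supply}) and (\ref{eq:loss}) always hold. We show by induction
that $G_t\geq\Gamma$ for all $t\in(\tau+m,w]$. There are no successes in
$(\tau,\tau+m]$, so by the induction hypothesis every success in a slot
$v\in(\tau,t)$ has $I_v=1$.

Let $j\in J(t)$. By (\ref{eq:loss}), at most $\mu2^j/2$ stations of
$B(t,j)$ have succeeded before slot $t$. The others still hold their
first messages and have their free windows. By (\ref{eq:supply}), they
contribute at least $(\mu2^j/2)/(r2^{j+2})=\mu/8r$ to $G_t$. The sets
$B(t,j)$, $j\in J(t)$, are disjoint, so $G_t\geq|J(t)|\mu/8r\geq\Gamma$.

In particular $G_w\geq\Gamma$. Using Lemma \ref{lem:slot} once more, we
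find that the probability in the statement is at most
$1/n+12w/(\delta n)+o(1/m)+2\Lambda^{-3}\leq\Lambda^{-2}$.
\end{proof}

At most one station is emptied in each slot, and $w\leq\delta n$ for
large $n$. We shall therefore use Lemma \ref{lem:jam} together with the
implication
\begin{equation}\label{eq:back}
Z_{t+w}>2\delta n\quad\Longrightarrow\quad Z_t\geq\delta n.
\end{equation}

\subsection{On the monopoly event}\label{sub:monopoly}

Fix an integer $b_0\geq1$. Call a state {\em ready for station $h$} if
$q_h>0$, $b_h=0$, and every other station has level at least $b_0$. From
such a state, $h$ is likely to keep the channel to itself. This is known
as the capture effect, and it is the analogue of the monopolistic regime
for balls in bins.

\begin{lemma}\label{lem:monopoly}
Start a system of $N$ stations from a state that is ready for $h$, with
$q_h=\ell$. The probability that a station other than $h$ succeeds in one
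of the slots $0,\dots,\ell-1$ is at most $r^{2-b_0}N^2/(r-1)$.
\end{lemma}
\begin{proof}
Station $h$ is non-empty in all these slots. Let $t_1<t_2<\dots$ be the
slots that lie on the free schedule of some other station. Let $X_k$ be
the waiting time that $h$ uses on its $k$th visit to level $1$. The $X_k$
are geometric with mean $r$, and independent of the other stations' free
schedules.

Suppose that $X_k<t_{k+1}-t_k$ for all $k$. Then, by induction and up to
slot $\ell-1$, station $h$ is at level $0$ in slot $t_k$, collides there,
and succeeds again before $t_{k+1}$. So no other station succeeds.

The quantity $G_t^*=\sum_{i\neq h}1/W_i^*(t)$ is non-increasing. Given the
free schedules up to slot $t_k$, the event $X_k\geq t_{k+1}-t_k$ therefore
has probability at most $rG^*_{t_k}$. Also, slot $t$ is one of the $t_k$
with conditional probability at most $G_t^*$. A free window equals $r^b$
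for $r^b$ slots on average, so the probability of failure is at most
\[
r\,\Ex{\sum_t(G_t^*)^2}\leq rN\sum_{i\neq h}\Ex{\sum_tW_i^*(t)^{-2}}
\leq rN^2\sum_{b\geq b_0}r^{-b}.
\]
This is the stated bound.
\end{proof}

\section{Drifting apart}\label{sec:moments}

This section proves Theorem \ref{thm:moments}. There are $n$ stations,
all of them light, and $\alpha=\lambda$. Since $Q$ is an integer, we may
assume that $\theta\leq1$.

\subsection{Our method of proof}

Let $\phi(y)=|y|^{1+\theta}$, and define
\[
F=\sum_{i,j}\phi(W_i-W_j),\qquad H=\sum_iW_i^\theta .
\]
By Lemma \ref{lem:slot}, all non-empty stations have nearly the same
drift $\sigma$. It cancels in their differences, and the convexity of
$\phi$ then makes $F$ grow at a rate of order $nH$. The only force in the
other direction comes from idle slots, in which non-empty stations drift
towards the empty ones. By Lemma \ref{lem:jam}, idle slots are rare when
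many stations are empty. Hence $F$ can be in equilibrium only if $H$ is
small on average. But then the windows are too short for messages to get
through.

\subsection{The drift of the dispersion}

\begin{lemma}\label{lem:dispersion}
Let $\delta=\theta\gamma^5/(192r)$ and $n\geq2$. In every state,
\[
\frac{\D F}n\geq8\delta H-4uH\Ind{Z>2\delta n}-5rn.
\]
Moreover, the conditional mean of $|\Delta F|$ is at most $12r^2n^2H$.
\end{lemma}
\begin{proof}
Fix $i\neq j$, and write $y=W_i-W_j$ and $z=\Delta W_i-\Delta W_j$. By
Taylor's formula,
\[
\phi(y+z)-\phi(y)=\phi'(y)z+E_{ij},\qquad
E_{ij}\geq\frac\theta2\,z^2(|y|+|z|)^{\theta-1},
\]
where the lower bound is read as $0$ if $z=0$. By Lemma \ref{lem:slot},
$|y|+|z|\leq3r\max(W_i,W_j)$ and $\Ex{|z|}\leq2r$. Since
$|\phi(y+z)-\phi(y)|\leq2|z|(|y|+|z|)^\theta\leq6r|z|H$, the last
assertion of the lemma follows.

\smallskip\noindent{\em The remainders.} Suppose that $b_i\geq b_j$ and
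$b_i\geq1$. If $i$ transmits and $j$ does not, then $|z|$ is $(r-1)W_i$ or
$W_i-1$, and both are at least $\gamma W_i$. If both transmit and
$b_i>b_j$, then $z=(r-1)(W_i-W_j)\geq\gamma^2W_i$. If $b_i=b_j$, then $j$
is silent with probability at least $\gamma$. In every case,
$|z|\geq\gamma^2W_i$ with probability at least $\gamma/W_i$. Hence
\[
\Ex{E_{ij}}\geq\frac\gamma{W_i}\cdot\frac\theta2\,\gamma^4W_i^2\,
(3rW_i)^{\theta-1}\geq32\delta\,W_i^\theta .
\]
As $E_{ij}=E_{ji}\geq0$, it follows that
$\Ex{E_{ij}}\geq32\delta(W_i^\theta-1)$ for {\em all} $i\neq j$. The
remainders therefore contribute at least
\[
32\delta(n-1)(H-n)\geq16\delta nH-n^2.
\]

\smallskip\noindent{\em The linear terms.} Since $\phi'$ is odd, Lemma
\ref{lem:slot} shows that these contribute
\[
2\sum_{i\,:\,q_i>0}\bigl(\sigma-(r-1)s_i\bigr)\sum_j\phi'(W_i-W_j).
\]
In the part that contains $\sigma$, the pairs of non-empty stations
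cancel. What remains is $2\sigma Z\sum_i\phi'(W_i-1)$, which is at least
$-4uZH$. In the other part, $\phi'(W_i-W_j)\leq2W_i^\theta$ and
$s_iW_i^\theta\leq1$, so that part is at least $-4rn^2$.

Altogether $\D F\geq16\delta nH-4uZH-5rn^2$. To finish, notice that
$4uZ\leq8\delta n+4un\Ind{Z>2\delta n}$.
\end{proof}

\subsection{From windows to queues}

\begin{lemma}\label{lem:queues}
If a stationary distribution has $\Ex{H}=\infty$, then it has
$\Ex{Q^\theta}=\infty$. If there is no stationary distribution, then
$\Ex{Q_t^\theta}\to\infty$.
\end{lemma}
\begin{proof}
Suppose that $W_i\geq2k$. Then station $i$ is silent in the next $k$
slots with probability at least $1/2$. Independently, if $k$ is large, it
receives at least $\lambda k/2n$ messages in those slots with probability
at least $1/2$.

Under a stationary distribution, take $k=\lfloor r^b/2\rfloor$. For all
large $b$ we obtain
\[
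\Pr{b_i=b\mbox{ and }q_i\geq\frac{\lambda\lfloor r^b/2\rfloor}{2n}}
\geq\frac14\,\Pr{b_i=b}.
\]
Multiplying by $r^{b\theta}$ and summing over $b$ shows that
$\Ex{W_i^\theta}=\infty$ implies $\Ex{q_i^\theta}=\infty$.

If there is no stationary distribution, every finite set of states has
probability tending to $0$. Fix a large $k$. Outside a finite set, either
$Q\geq2k$ or some $W_i\geq2k$. In both cases the backlog $k$ slots later
is at least $\lambda k/2n$ with probability at least $1/4$. So
$\liminf_t\Ex{Q_t^\theta}\geq(\lambda k/2n)^\theta/4$, and $k$ is
arbitrary.
\end{proof}

\subsection{Proof of Theorem \ref{thm:moments}}

\begin{proof}
Take $\delta$ from Lemma \ref{lem:dispersion}, put $C=5000r/\delta$, and
let $n$ be large. Then Lemma \ref{lem:jam} applies, and
$\lambda\geq1/\Lambda$. We show that no stationary distribution has
$\Ex{H}<\infty$. This suffices, by Lemma \ref{lem:queues} and, in the
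positive recurrent case, by convergence to stationarity and Fatou's
lemma.

Suppose that the chain is stationary with $\Ex{H}<\infty$. By Lemma
\ref{lem:dispersion}, $\Delta F$ is integrable. So $\Ex{\D F}=0$, and
\begin{equation}\label{eq:balance}
8\delta\,\Ex{H}\leq4\,\Ex{uH;\,Z>2\delta n}+5rn.
\end{equation}
In one slot, $W_i^\theta$ increases with probability at most $1/W_i$, and
by at most $rW_i$. Hence $\Ex{(H_w-H_0)^+}\leq rnw$. By (\ref{eq:back})
and Lemma \ref{lem:jam},
\[
\Ex{u_wH_w;\,Z_w>2\delta n}\leq\Ex{u_wH_0;\,Z_0\geq\delta n}+rnw
\leq\Lambda^{-2}\,\Ex{H}+rnw.
\]
Once $\Lambda^{-2}\leq\delta$, substituting this into (\ref{eq:balance})
gives
\begin{equation}\label{eq:Hsmall}
\Ex{H}\leq3rnw/\delta .
\end{equation}

The backlog has bounded increments and $\D Q=\lambda-s$, so
$\Ex{s}=\lambda$. We bound $\Ex{s}$ by considering three cases.
\begin{enumerate}
\item The states with $Z>2\delta n$ contribute at most $\Lambda^{-2}$, by
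stationarity, (\ref{eq:back}) and Lemma \ref{lem:jam}.
\item The states with $H>nw^2$ have probability at most $3r/(\delta w)$,
by (\ref{eq:Hsmall}).
\item In any other state, at most $n/4$ stations are empty and at most
$n/4$ have $W_i^\theta>4w^2$. Since $w=n^{o(1)}$, we get
$G\geq(n/2)(4w^2)^{-1/\theta}\geq\sqrt n$. So $s\leq2e^{-\sqrt n/2}$ by
Lemma \ref{lem:slot}.
\end{enumerate}
Thus $\lambda\leq\Lambda^{-2}+3r/(\delta w)+2e^{-\sqrt n/2}<1/\Lambda$,
which is a contradiction.
\end{proof}

\section{Taking turns at monopoly}\label{sec:null}

This section proves Theorem \ref{thm:null}. We call the two stations of
rate $\alpha$ {\em heavy}, and we write $\Wb$ for the average window of
the $n$ light stations.

The idea is as follows. Suppose that one heavy station has a window of
size $y$, well above $\Wb$. Because of the jams, its expected wait for the
channel is a very large multiple of $y$. It then has a long queue and
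monopolizes the channel. This gives the other heavy station a large
window, and the roles are exchanged. The expected size of the window
grows with every exchange.

\subsection{Preliminaries}\label{sub:constants}

Call a state {\em $y$-armed} if some heavy station $h$ has $W_h\geq y$,
while $\Wb\leq y/2$.

The order in which the constants are chosen matters. First put
\[
K=\frac{8r}\alpha,\qquad K'=4(K+r),\qquad p=\frac{p_{K'}}4,
\]
with $p_{K'}$ from Lemma \ref{lem:lucky}. Next choose
$\delta\in(0,1/12)$ so small that
\begin{equation}\label{eq:delta}
p\left(\frac\alpha{16\delta}-2\right)\geq2.
\end{equation}
None of these depends on $n$. Now fix any $n$ so large that Lemma
\ref{lem:jam} and (\ref{eq:back}) apply and $\Lambda^{-2}\leq\delta$.
Finally, choose $b_0$ so that the bound in Lemma \ref{lem:monopoly}, with
$N=n+2$, is at most $p$.

For a heavy station $h$, let $\rho$ be the first time at which either
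$q_h=0$ or the state is ready for $h$.

\begin{lemma}\label{lem:trials}
There is an $M<\infty$ such that, from every initial state, the expected
number of successes of $h$ before time $\rho$ is at most $M$.
\end{lemma}
\begin{proof}
Start from a state with $q_h>0$ and $b_h=0$. Prescribe the following for
each of the next $b_0+2$ slots: every station receives a message, $h$
transmits, and any other station transmits exactly when it is non-empty
and its level is below $b_0$. Then no station other than $h$ succeeds.
After $b_0+1$ slots all the others have level at least $b_0$. So $h$
succeeds in the last slot, and the state is then ready for $h$.

Each prescribed action has probability at least
$\min(r^{-b_0-1},\gamma,\alpha/n)$. The whole event thus has probability
at least some $p_0>0$ that does not depend on the state. It follows that,
after any success of $h$, with conditional probability at least $p_0$
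there are at most $b_0+2$ further successes before $\rho$. We may take
$M=(b_0+3)/p_0$.
\end{proof}

Put $y_0=\max\{4(w+rM),\ell_{K'}\}$, with $\ell_{K'}$ from Lemma
\ref{lem:lucky}.

\subsection{A long wait}

\begin{lemma}\label{lem:wait}
Let $y\geq y_0$. Start from a $y$-armed state with $W_h\geq y$, and
suppose that $\Ex{\rho}<\infty$. Then $\ell=q_h(\rho)$ satisfies
\[
\Ex{\ell;\;\ell\geq y_0\mbox{ and }\Wb_\rho\leq K\ell}
\geq\left(\frac\alpha{16\delta}-2\right)y.
\]
\end{lemma}
\begin{proof}
Let $Y=W_h-\Wb$. Then $Y_0\geq y/2$. Also $Y_\rho\leq0$, because
$W_h(\rho)=1$. Before time $\rho$ station $h$ is non-empty, so Lemma
\ref{lem:slot} gives
\[
\D Y\geq\sigma-(r-1)s_h-\left(1-\frac Zn\right)\sigma
\geq-\frac{uZ}n-rs_h
\geq-2\delta-u\Ind{Z>2\delta n}-rs_h .
\]
By Lemma \ref{lem:trials}, $\Ex{\sum_{t<\rho}s_h(t)}\leq M$. By
(\ref{eq:back}), the Markov property and Lemma \ref{lem:jam},
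\[
\Ex{\sum_{t<\rho}u_t\Ind{Z_t>2\delta n}}
\leq w+\sum_{t\geq0}\Ex{u_{t+w};\;t<\rho,\;Z_t\geq\delta n}
\leq w+\delta\,\Ex{\rho}.
\]
Dynkin's formula now yields $y/2\leq3\delta\,\Ex{\rho}+w+rM$. By the
choice of $y_0$,
\begin{equation}\label{eq:wait}
\Ex{\rho}\geq\frac y{12\delta}\geq y.
\end{equation}
Next apply Dynkin's formula to $q_h$ and to $\Wb$. Since
$\D q_h=\alpha-s_h$ and $\D\Wb\leq r$, we get
\[
\Ex{\ell}\geq\alpha\,\Ex{\rho}-M,\qquad
\Ex{\Wb_\rho}\leq\frac y2+r\,\Ex{\rho}\leq2r\,\Ex{\rho}.
\]
The expectation in the statement is at least
\[
\Ex{\ell}-y_0-\frac{\Ex{\Wb_\rho}}K\geq\frac{3\alpha}4\,\Ex{\rho}-M-y_0 .
\]
We conclude by (\ref{eq:wait}) and $M\leq y_0\leq y$.
\end{proof}

\subsection{Exchanging the roles}

\begin{lemma}\label{lem:exchange}
Start from a state that is ready for a heavy station $h$, with
$q_h=\ell\geq y_0$ and $\Wb\leq K\ell$. With probability at least $p$, the
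state at time $\ell$ is $K'\ell$-armed and the system has not been empty
in the meantime.
\end{lemma}
\begin{proof}
Let $h'$ be the other heavy station. By Lemma \ref{lem:lucky},
$W_{h'}^*(\ell)\geq K'\ell$ with probability at least $4p$. By
(\ref{eq:freemean}), the average free window of the light stations at
time $\ell$ has mean at most $(K+r)\ell$. So it is at most $K'\ell/2$ with
probability at least $1/2$. These two events are independent, and both
occur with probability at least $2p$.

By Lemma \ref{lem:monopoly}, except with probability $p$, no station
other than $h$ succeeds before time $\ell$. In that case the other
stations stay non-empty, and their windows at time $\ell$ are their free
windows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:null}}

\begin{proof}
Suppose that the chain is positive recurrent. Then the expected time
$g(x)$ to reach the empty state from $x$ is finite for every $x$. Define
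\[
\kappa=\inf\left\{\frac{g(x)}y\;:\;y\geq y_0
\mbox{ and $x$ is $y$-armed}\right\}.
\]
Such pairs $(x,y)$ exist: from the empty state, give one message to each
heavy station and let them collide many times, with no other arrivals. So
$\kappa<\infty$. A station with window at least $y$ needs at least $y$
slots on average to transmit, so $\kappa\geq1$.

Let $x$ be $y$-armed, with $y\geq y_0$ and $W_h\geq y$. The system is not
empty before time $\rho$, so $\Ex{\rho}\leq g(x)<\infty$. If
$\ell=q_h(\rho)\geq y_0$, then the state at time $\rho$ is ready for $h$.
If moreover $\Wb_\rho\leq K\ell$, then Lemma \ref{lem:exchange} applies.
With conditional probability at least $p$, the chain then reaches, without
emptying, a state from which the expected time to empty is at least
$\kappa K'\ell\geq\kappa\ell$. By the strong Markov property, Lemma
\ref{lem:wait} and (\ref{eq:delta}),
\[
g(x)\geq\kappa p\,\Ex{\ell;\;\ell\geq y_0\mbox{ and }\Wb_\rho\leq K\ell}
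\geq2\kappa y.
\]
Taking the infimum gives $\kappa\geq2\kappa$. This is impossible, since
$1\leq\kappa<\infty$.
\end{proof}

\section{Staying out of the jam}\label{sec:stable}

This section proves Theorem \ref{thm:stable}. The rates are now
arbitrary. We give each arriving message a budget of order
$\ln n/\ln\ln n$, and show that these budgets pay for almost all the slots
in which somebody transmits. A quadratic Lyapunov function then finishes
the proof. In this section $O(1)$ denotes a quantity that is bounded
uniformly over states; the bound may depend on $n$.

\subsection{Paying for the busy slots}

Put
\[
\beta=r^2+r,\qquad\eps=\frac1{16\beta},\qquad
L=\left\lceil\log_r\frac n\eps\right\rceil,\qquad
g=\max\left\{1,\frac\gamma2\ln L\right\},
\]
and let $K=1+L/g+e^{g/\gamma}$. Since
$e^{g/\gamma}\leq e^{1/\gamma}+\sqrt L$, we have
$K\leq C_r\ln n/\ln\ln n$ for all $n\geq3$, where $C_r$ depends only on
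$r$. We take $c=\eps/C_r$ in Theorem \ref{thm:stable}, so that
\begin{equation}\label{eq:budget}
K\lambda\leq\eps .
\end{equation}
The total unspent budget is
\[
R=\sum_i\bigl(Kq_i-\psi(b_i)\bigr),\qquad
\mbox{where }\psi(b)=\Ind{b\geq1}+\frac{\min(b,L)}g .
\]
Notice that $0\leq R\leq KQ$, and that $\Delta R=O(1)$.

\begin{lemma}\label{lem:pay}
In every state, $\D R\leq2\eps-(1-u)$.
\end{lemma}
\begin{proof}
Let $N_0$ be the number of non-empty stations at level $0$. We claim that
\begin{equation}\label{eq:busy}
1-u\leq N_0+\frac Gg+e^{g/\gamma}s.
\end{equation}
This is clear if $N_0\geq1$ or $G\geq g$. Otherwise every transmission
probability $a$ is at most $1/r$, so that $1-a\geq e^{-a/\gamma}$. Then
$s\geq Gu\geq Ge^{-g/\gamma}$. Since $1-u\leq G$, the claim follows.

A collision at level $b$ lowers $R$ by
$\psi(b+1)-\psi(b)=\Ind{b=0}+\Ind{b<L}/g$. A success at level $b$ lowers
it by $K-\psi(b)$, which exceeds that amount by at least $e^{g/\gamma}$.
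An arrival raises $R$ by $K$. The stations at level $L$ or above
contribute at most $nr^{-L}\leq\eps$ to $G$. Hence
\[
\D R\leq K\lambda-N_0-\frac{G-\eps}g-e^{g/\gamma}s .
\]
Now use (\ref{eq:budget}), (\ref{eq:busy}) and $g\geq1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stable}}

\begin{proof}
Let $Y_i=W_i+\beta R$. Since $\sigma=-1+r(1-u)$, Lemmas \ref{lem:slot} and
\ref{lem:pay} give
\[
\D Y_i\leq-\frac78-r^2(1-u)\quad\mbox{if }q_i>0,\qquad
\D Y_i\leq\frac18\quad\mbox{if }q_i=0.
\]
The conditional mean of $|\Delta Y_i|$ is $O(1)$, and that of
$(\Delta Y_i)^2$ is at most $(1+r^2(1-u))W_i+O(1)$.

If $q_i>0$, then $Y_i\geq W_i$ gives $\D(Y_i^2)\leq-\frac34W_i+O(1)$. If
$q_i=0$, then $W_i=1$ and $\D(Y_i^2)\leq\frac14\beta R+O(1)$. So in every
state,
\[
\D(Y_i^2)\leq-\frac34W_i+\frac14\beta R+O(1).
\]
Since $|\Delta q_i|\leq1$ and $\D q_i\leq\lambda_i$, we also have
\[
\D(q_iY_i)\leq-\frac78q_i+\lambda_i(W_i+\beta R)+O(1).
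\]
Consider the non-negative function $V=\sum_i(q_iY_i+2\lambda_iY_i^2)$.
Adding the last two bounds gives
\[
\D V\leq-\frac78Q-\frac12\sum_i\lambda_iW_i+\frac32\lambda\beta R+O(1).
\]
By (\ref{eq:budget}), $\lambda\beta R\leq\lambda\beta KQ\leq Q/16$.
Therefore $\D V\leq-U+C'$ for some constant $C'$, where
\[
U=\frac34Q+\frac12\sum_i\lambda_iW_i .
\]
Summing over time, we get $\limsup_TT^{-1}\sum_{t<T}\Ex{U_t}\leq C'$.

Each set $\{U\leq k\}$ is finite. If the chain were not positive
recurrent, we would thus have $\Ex{U_t}\to\infty$, which is not the case.
So the chain is positive recurrent, and by Fatou's lemma its stationary
distribution satisfies $\Ex{U}\leq C'$. In particular, the stationary
backlog has finite mean.
\end{proof}

\section{Open problems}\label{sec:open}

The largest total rate below which all rate vectors are stable now lies
between constant multiples of $\ln\ln n/\ln n$ and
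$\ln\ln\ln n/\ln\ln n$. It would be interesting to find its order. We
expect the upper bound to be closer to the truth, because at much smaller
rates a chance burst of arrivals should be too rare to start a jam. A
proof would have to show that the long queues left behind by one jam do
not start the next.

A second problem concerns equal rates and a small constant $\lambda$. Is
the system positive recurrent for all $n$? By Theorem \ref{thm:moments},
the tail exponent of a stationary backlog would have to tend to $0$ as $n$
grows. The proof of Theorem \ref{thm:null} does not apply, since the
monopoly of a light station is shorter than its wait by a factor of order
$n$. We also do not know whether the chain of Theorem \ref{thm:null} is
null recurrent or transient when $\alpha$ is small.

\end{document}
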